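# Deligne–Mumford reduction and coherent completeness for adequate moduli spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landi showed that a quasi-separated locally Noetherian stack with an adequate moduli space has a universal morphism to Deligne–Mumford stacks with affine diagonal. We extend the universal property to all Deligne–Mumford stacks with separated diagonal, and show that separatedness cannot be dropped. Under mild finiteness hypotheses we then determine the universal stack, and classify all Deligne–Mumford factorizations of the moduli map, in every characteristic. The main tool is that adequate moduli spaces over complete local rings are coherently complete. For quotient stacks this was conjectured by Alper, Hall and Lim. We also answer Landi's question on non-stabilizing chains, using a smooth proper surface.

## 1. Introduction

Let **DM** be the 2-category of Deligne–Mumford stacks with separated diagonal. The diagonal need not be quasi-compact. A *DM reduction* of an algebraic stack $\mathcal X$ is a morphism $\Phi:\mathcal X\to\mathcal X_{\rm DM}$, with $\mathcal X_{\rm DM}\in\mathbf{DM}$, such that
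$$\operatorname{Hom}(\mathcal X_{\rm DM},\mathcal Z)\to\operatorname{Hom}(\mathcal X,\mathcal Z)$$
is an equivalence for all $\mathcal Z\in\mathbf{DM}$.

For a morphism $f:\mathcal X\to\mathcal Z$, write $\ker f\subset I_{\mathcal X}$ for its relative inertia. If $\mathcal Z\in\mathbf{DM}$, this is a clopen (open and closed) subgroup.

### Previous results

Let $\pi:\mathcal X\to X$ be an adequate moduli space.

* For $\mathcal X$ quasi-separated and locally Noetherian, Landi [La, Theorem 1.1, Corollary 4.6] obtains a morphism that is universal for Deligne–Mumford targets with Zariski-locally affine diagonal. It is produced by a maximality argument, which does not identify its kernel.
* The Deligne–Mumford factorizations of $\pi$ are known to correspond to clopen subgroups of $I_{\mathcal X}$ in two cases. One is when $\mathcal X$ has finite inertia (Rydh [ATW, Theorem A.1.3]). The other is when $\pi$ is a *good* moduli space of finite presentation and $\mathcal X$ has affine diagonal [La, Theorem 1.7].
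* Landi [La, Theorem 1.8] constructs a non-stabilizing chain of adequate moduli space morphisms from a non-reduced Noetherian stack. He asks whether a reduced example exists [La, §1.2].

The two known classifications miss most GIT quotient stacks in positive and mixed characteristic. The second relies on the local structure theorem of [AHR], whose analogue for reductive stabilizers is conjectural [AH, Conjecture 6.15].

### New results

**Theorem A.** *Let $\pi:\mathcal X\to X$ be an adequate moduli space with $\mathcal X$ locally Noetherian. Then $\mathcal X$ has a DM reduction $\Phi:\mathcal X\to\mathcal X_{\rm DM}$, and $\Phi$ is an adequate moduli space morphism. Étale locally on $X$, the stack $\mathcal X_{\rm DM}$ is the quotient of an affine scheme by a finite group.*

For a geometric point $s$ of $X$, put $\mathcal X_{(s)}=\mathcal X\times_X\operatorname{Spec}\mathcal O^{sh}_{X,s}$. This stack has a unique closed point. Let $G_s$ be its geometric stabilizer. For a subgroup $N\subset I_{\mathcal X}$, let $N_s\subset G_s$ be the fibre there.

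**Theorem B.** *Suppose moreover that $\pi$ is of finite type with affine diagonal, and that $X$ has an étale cover by spectra of Noetherian G-rings.*

1. *The map $\varphi\mapsto\ker\varphi$ is a bijection from isomorphism classes of adequate moduli space morphisms $\varphi:\mathcal X\to\mathcal Y$, with $\mathcal Y\in\mathbf{DM}$, to clopen subgroups of $I_{\mathcal X}$.*
2. *The kernel of $\Phi$ is the smallest clopen subgroup $N^{\min}$ of $I_{\mathcal X}$. The stabilizer of $\mathcal X_{\rm DM}$ over $s$ is $G_s/N^{\min}_s$.*
3. *The formation of $\mathcal X_{\rm DM}$ commutes with every étale base change on $X$ if and only if $N_s^{\min}=G_s^\circ$ for all $s$.*
4. *The étale fundamental group of $\mathcal X_{(s)}$ is $\pi_0(G_s)$.*

The hypotheses hold whenever $\mathcal X$ has affine diagonal and is locally of finite type over a field, over $\mathbb Z$, or over any quasi-excellent scheme. No local quotient presentation is assumed. (In the good case, [La, Theorem 1.7] also allows bases that Theorem B does not cover.)

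In place of a local structure theorem we use the following result.

**Theorem C.** *Let $R$ be a complete Noetherian local ring, and let $\mathcal X\to\operatorname{Spec}R$ be an adequate moduli space of finite type with affine diagonal. Let $\mathcal J$ be the ideal of the reduced closed point of $\mathcal X$. Then*
$$\operatorname{Coh}(\mathcal X)\longrightarrow\varprojlim_n\operatorname{Coh}\big(V(\mathcal J^n)\big)$$
*is an equivalence.*

For good moduli spaces this follows from [AHR, Theorem 1.6]. For $\mathcal X=[\operatorname{Spec}A/G]$, with $G$ smooth and geometrically reductive, it is the coherent completeness assertion of [AHL, Conjecture 1.1]. That paper proves it when $R$ is Artinian and when $G$ acts trivially. See [BK, §4.4] for a further special case.

The last theorem shows that Theorem A is sharp in three directions, and answers Landi's question.

**Theorem D.** *Let $k$ be an algebraically closed field, of characteristic $\ne2$ in (1)–(2) and of characteristic $p>0$ in (3)–(4).*

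1. *There is a smooth finite type $k$-stack with a good moduli space that has no universal morphism to Deligne–Mumford stacks, nor to quasi-separated ones.*
2. *There is a non-Noetherian stack with affine diagonal and a good moduli space of finite presentation that has no DM reduction.*
3. *There is a finite type $k$-stack $[\operatorname{Spec}A/\mathrm{SL}_2]$ that has no universal morphism to stacks with finite inertia, nor to tame stacks.*
4. *There is a smooth proper connected Deligne–Mumford surface $\mathcal X$ over $k$ with a chain $\mathcal X\to\cdots\to\mathcal Y_2\to\mathcal Y_1\to X$ that does not stabilize. Each $\mathcal X\to\mathcal Y_n$ is an adequate moduli space morphism, each $\mathcal Y_n$ is tame, and $\varprojlim\mathcal Y_n$ is not algebraic.*

## 2. Conventions and quoted results

We follow [SP] for algebraic stacks. An *adequate moduli space morphism* is one whose base change to a smooth presentation of the target is an adequate moduli space. Such morphisms are quasi-compact and quasi-separated. We abbreviate $H^i(\mathcal X,F)$ to $H^i(F)$.

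We use the following facts about an adequate moduli space $\pi:\mathcal X\to X$.

**(F1)** The map $\pi$ is surjective and universally closed, and disjoint closed subsets have disjoint images. If $X$ is local, then $\mathcal X$ has a unique closed point $x$, which lies in every nonempty closed subset. The reduced substack $\mathcal G_x$ supported at $x$ is a gerbe over a purely inseparable extension of the residue field of $X$. See [Al, §5.2, Theorem 5.3.1] and [Ry, Theorem B.2].

**(F2)** Adequate moduli spaces are stable under flat base change and are fpqc local on the target. Adequate affineness is stable under all base change. For a quasi-coherent algebra $\mathcal A$, the map $\operatorname{Spec}_{\mathcal X}\mathcal A\to\operatorname{Spec}_X\pi_*\mathcal A$ is an adequate moduli space. An algebraic space that is adequately affine over an affine scheme is affine. See [Al, 4.2.1, 4.3.1, 5.2.9, 5.2.11].

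**(F3)** If $\mathcal X$ is of finite type over a Noetherian ring, then so is $X$, and $\pi_*$ preserves coherence [Al, Theorem 6.3.3].

**(F4)** The map $\pi$ is universal for maps to algebraic spaces [AHR, Theorem 3.12].

We also use three results about groups.

**(G1)** If $\mathrm{GL}_r$ acts on a finitely generated commutative algebra $C$ over a field, then $H^*(\mathrm{GL}_r,C)$ is a finitely generated algebra [TvdK, Theorem 1.1].

**(G2)** Every connected component of an algebraic group over an algebraically closed field contains a point of finite order [Br, Theorem 1.1].

**(G3)** Let $E$ be a finite-dimensional vector space over a complete discretely valued field. The norms on $E$ admitting an orthogonal basis form a complete CAT(0) space, on which $\mathrm{GL}(E)$ acts by isometries. The norms with a given orthogonal basis form a Euclidean apartment, and any two norms lie in a common apartment. A finite group preserving a nonempty closed convex subset fixes a point of that subset [BT].

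## 3. Quotients by subgroups of inertia

No finiteness hypotheses are imposed in this section until the proof of Theorem A.

**Lemma 3.1.** *Let $\mathcal X\to\operatorname{Spec}R$ be an adequate moduli space, with $(R,\mathfrak m)$ henselian local, and let $x$ be the closed point of $\mathcal X$. Let $\mathcal W\to\mathcal X$ be representable, étale and separated, and let $w\in|\mathcal W|$ lie over $x$. Then $w$ has an open neighbourhood $\mathcal W'$ that is finite over $\mathcal X$ and has no other point over $x$.*

*Proof.* We may assume $\mathcal W$ is quasi-compact. By Zariski's main theorem, $\mathcal W$ is open in the normalization $\overline{\mathcal W}$ of $\mathcal X$ in $\mathcal W$. The fibre of $\mathcal W$ over $\mathcal G_x$ is finite étale over $\mathcal G_x$. Hence $w$ is clopen in the fibre $\overline{\mathcal W}_x$.

Put $\overline R=H^0(\mathcal O_{\overline{\mathcal W}})$. By (F1) and (F2), $\operatorname{Spec}\overline R\to\operatorname{Spec}R$ is universally closed, hence integral. Every nonempty closed subset of $\overline{\mathcal W}$ meets $\overline{\mathcal W}_x$. So by (F1), the images of $\{w\}$ and $\overline{\mathcal W}_x\setminus\{w\}$ partition $\operatorname{Spec}(\overline R/\mathfrak m\overline R)$ into two closed sets.

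Since $R$ is henselian, the corresponding idempotent lifts to $\overline R$. This gives a clopen substack $\mathcal W'\subset\overline{\mathcal W}$ meeting $\overline{\mathcal W}_x$ exactly in $w$. The closed set $\mathcal W'\setminus\mathcal W$ misses $\overline{\mathcal W}_x$, so it is empty. Thus $\mathcal W'\to\mathcal X$ is integral and étale, hence finite. ∎

The next lemma is a variant, without finite presentation, of [AHR, Theorem 7.22] and [La, §3.3].

**Lemma 3.2.** *Let $\varphi:\mathcal X\to\mathcal Y$ be an adequate moduli space morphism, and let $\mathcal Z\in\mathbf{DM}$. Then $\operatorname{Hom}(\mathcal Y,\mathcal Z)\to\operatorname{Hom}(\mathcal X,\mathcal Z)$ is fully faithful. Its essential image consists of the $f$ with $\ker\varphi\subset\ker f$.*

*Proof.* For full faithfulness, apply (F4) to the representable morphism $\operatorname{Isom}(g_1,g_2)\to\mathcal Y$, smooth locally on $\mathcal Y$. The same argument applies after flat base change, so the existence of a factorization is smooth local on $\mathcal Y$. We may therefore assume that $\mathcal Y=X$ is an affine scheme and that $\ker f=I_{\mathcal X}$.

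Fix a geometric point $s$ of $X$, and let $x$ be the closed point of $\mathcal X_{(s)}$. Choose an étale map $Z\to\mathcal Z$ from an affine scheme whose image contains $f(x)$. This map is separated, because $\mathcal Z$ has separated diagonal. Lemma 3.1 gives an open substack $\mathcal W'\subset\mathcal X_{(s)}\times_{\mathcal Z}Z$, finite étale over $\mathcal X_{(s)}$, with a single point over $x$.

By (F1), $\mathcal G_x$ is a gerbe over a separably closed field. Its finite étale covers therefore correspond to finite $\pi_0(G_s)$-sets. The set attached to $\mathcal W'$ is transitive. The action on it is trivial, since $f$ kills $G_s$. Hence $\mathcal W'$ has degree one.

So $f$ lifts to $Z$ over $\mathcal X_{(s)}$, and therefore over an étale neighbourhood of $s$. The lift factors through that neighbourhood because $Z$ is affine. ∎

**Proposition 3.3.** *Let $\mathcal X\to X$ be an adequate moduli space. For a subgroup $N\subset I_{\mathcal X}$, the following are equivalent.*

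(a) *$N$ is the kernel of a morphism to a stack in $\mathbf{DM}$.*

(b) *Étale locally on $X$, $N$ is the kernel of a morphism to $B\Gamma$, for a finite constant group $\Gamma$.*

(c) *$N$ is the kernel of an adequate moduli space morphism $\mathcal X\to\mathcal Y$ over $X$, where $\mathcal Y$ is étale locally on $X$ of the form $[\operatorname{Spec}B/\Gamma]$ with $\Gamma$ finite and constant.*

*Proof.* (c)⇒(a). The morphism $\mathcal Y\to X$ has finite unramified diagonal, so $\mathcal Y\in\mathbf{DM}$.

(a)⇒(b). Write $N=\ker f$. Construct $\mathcal W'\subset\mathcal X_{(s)}\times_{\mathcal Z}Z$ as in the preceding proof. It is a finite étale cover of some degree $d\ge1$, and its inertia is the pullback of $N$. This open substack and these properties spread out to an étale neighbourhood of $s$. There the classifying morphism to $BS_d$ has kernel $N$.

(b)⇒(c). We use the groupoid construction of [ATW, Appendix A]. Choose an étale cover by affine schemes $X_i\to X$, and $\Gamma_i$-torsors $P_i\to\mathcal X_{X_i}$ whose classifying maps have kernel $N$. The inertia of $P_i$ is the pullback of $N$. Put $B_i=H^0(\mathcal O_{P_i})$. Then $\mathcal W=\coprod P_i$ has adequate moduli space $W=\coprod\operatorname{Spec}B_i$.

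Consider the $\Gamma_j$-torsor $P_i\times_{\mathcal X}P_j\to P_i\times_XX_j$. Its classifying map kills all inertia. By Lemma 3.2 it is pulled back from a torsor over $\operatorname{Spec}B_i\times_XX_j$.

It follows that $\mathcal W_1=\mathcal W\times_{\mathcal X}\mathcal W$ has an adequate moduli space $W_1$, that the first projection $W_1\to W$ is étale, and that $\mathcal W_1=\mathcal W\times_WW_1$. By symmetry the same holds for the second projection. By (F2), $\mathcal W_1\times_{\mathcal W}\mathcal W_1$ has moduli space $W_1\times_WW_1$. Thus (F4) makes $W_1\rightrightarrows W$ an étale groupoid.

Let $\mathcal Y$ be its quotient. We obtain $\varphi:\mathcal X\to\mathcal Y$ with $\mathcal X\times_{\mathcal Y}W=\mathcal W$. So $\varphi$ is an adequate moduli space morphism with kernel $N$.

Finally, $\operatorname{Spec}B_i\to\mathcal Y_{X_i}$ is an étale cover that pulls back to $P_i$. Its self-product is therefore the moduli space of $\Gamma_i\times P_i$. Hence $\mathcal Y_{X_i}=[\operatorname{Spec}B_i/\Gamma_i]$. ∎

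Call such a subgroup $N$ *effective*, and write $\mathcal X/\!\!/N$ for the stack in (c). By Lemma 3.2 this stack is unique, and it is universal for maps to $\mathbf{DM}$ that kill $N$. This proves:

**Corollary 3.4.** *A stack with an adequate moduli space has a DM reduction if and only if its inertia has a smallest effective subgroup $N$. The reduction is then $\mathcal X/\!\!/N$.*

**Proof of Theorem A.** The stack $I_{\mathcal X}$ is locally Noetherian, so its connected components are open. The intersection $N_0$ of all effective subgroups is a union of components. It is therefore a clopen subgroup.

Let $X'\to X$ be étale with $X'$ affine. Then $I_{\mathcal X}\times_XX'$ is quasi-compact and locally Noetherian, so it has finitely many clopen subsets. By (a), finite intersections of effective subgroups are effective. Thus $N_0$ agrees over $X'$ with a single effective subgroup. By (b), $N_0$ is effective. Apply Corollary 3.4. ∎

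## 4. Coherent completeness

We prove Theorem C. Let $x$ be the closed point of $\mathcal X$, and let $\mathfrak m$ be the maximal ideal of $R$.

Step 2 below is the classical Mittag-Leffler argument from the theory of formal functions. Finite generation of cohomology is also used in this setting in [AHL]. The new point is a second grading, coming from a smooth presentation of $\mathcal X$. It makes the Mittag-Leffler bound uniform over a family of coherent sheaves large enough to recover that presentation.

**Lemma 4.1.** *Let $\mathcal A$ be a quasi-coherent $\mathcal O_{\mathcal X}$-algebra of finite type, and let $\mathcal M$ be a finite $\mathcal A$-module. Then $H^0(\mathcal A)$ is Noetherian, and $H^0(\mathcal M)$ is finite over it. If $\mathcal J\mathcal M=0$, then $H^1(\mathcal M)$ is also finite over it.*

*Proof.* The assertions about $H^0$ follow from (F2) and (F3). In particular $H^0(\mathcal A/\mathcal J\mathcal A)$ is finite over $H^0(\mathcal A)$. For the last assertion we may therefore work on the gerbe $\mathcal G_x$.

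After extending its ground field, this gerbe is $BG$ for a subgroup scheme $G\subset\mathrm{GL}_r$. The space $\mathrm{GL}_r/G$ is affine over $BG$, so it is affine by (F2). Thus $BG\to B\mathrm{GL}_r$ is affine.

Consequently $\operatorname{Spec}(\mathcal A/\mathcal J\mathcal A)=[\operatorname{Spec}C/\mathrm{GL}_r]$ with $C$ finitely generated, and $\mathcal M$ corresponds to a finite equivariant $C$-module $M$. Apply (G1) to the square-zero extension $C\oplus M$. It shows that $H^1(\mathrm{GL}_r,C\oplus M)$ is finite over $(C\oplus M)^{\mathrm{GL}_r}$, which is itself finite over $C^{\mathrm{GL}_r}$. ∎

Let $(F_n)_{n\ge1}$ be coherent sheaves with $F_{n+1}/\mathcal J^nF_{n+1}=F_n$. Put $F_0=0$.

### Step 1. A quasi-coherent candidate

For coherent $Q$, put
$$T(Q)=\varprojlim_nH^0(Q\otimes F_n).$$
Since $\mathcal X$ is Noetherian, $\operatorname{QCoh}(\mathcal X)=\operatorname{Ind}\operatorname{Coh}(\mathcal X)$. Extend $T$ to the additive functor on $\operatorname{QCoh}(\mathcal X)$ that commutes with filtered colimits. There are natural maps $T(Q)\to H^0(Q\otimes F_n)$ for all quasi-coherent $Q$.

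Every smooth morphism $q:U=\operatorname{Spec}B\to\mathcal X$ is affine. Define the $B$-module
$$F(U)=T(q_*\mathcal O_U).$$
For a $B$-module $P$ there is a natural map $F(U)\otimes_BP\to T(q_*\widetilde P)$. It is an isomorphism for finite free $P$. Both sides commute with filtered colimits, so by Lazard's theorem it is an isomorphism for flat $P$.

Hence $F(U)\otimes_BB'=F(U')$ for every smooth map $U'=\operatorname{Spec}B'\to U$. Apply this to an affine presentation $U$ and the projections among $U$, $U\times_{\mathcal X}U$ and $U\times_{\mathcal X}U\times_{\mathcal X}U$. We obtain a descent datum, hence a quasi-coherent sheaf $F$ on $\mathcal X$.

The projection formula gives $H^0(q_*\mathcal O_U\otimes F_n)=F_n(U)$. So there are compatible morphisms $F\to F_n$. The construction is functorial in $(F_n)$.

Now fix an affine presentation $q:U=\operatorname{Spec}B\to\mathcal X$, and put $J=\mathcal J(U)$. Choose a coherent subsheaf $\mathcal B_1\subset q_*\mathcal O_U$ that contains $1$ and generates $q_*\mathcal O_U$ as an algebra. Let $\mathcal B_0=\mathcal O_{\mathcal X}$, and let $\mathcal B_d$ be the $d$-th power of $\mathcal B_1$. These sheaves increase to $q_*\mathcal O_U$. Put
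$$E_{n,d}=\mathcal B_d\otimes F_n,\qquad L_d=\varprojlim_nH^0(E_{n,d}).$$
Then
$$F(U)=\varinjlim_dL_d,\qquad F_n(U)=\varinjlim_dH^0(E_{n,d}).\tag{1}$$

Consider the bigraded objects
$$\mathcal A=\bigoplus_{n,d\ge0}\mathcal J^n\mathcal B_d,\qquad S=H^0(\mathcal A),\qquad\mathcal M=\bigoplus_{n,d\ge0}\mathcal M_{n,d},\quad\mathcal M_{n,d}=\mathcal J^nE_{n+1,d}.$$
A local section of $\mathcal J^m\mathcal B_e$ induces maps $E_{n,d}\to E_{n+m,d+e}$: lift to $E_{n+m,d}$ and multiply. The result does not depend on the lift. These maps respect the exact sequences
$$0\to\mathcal M_{n,d}\to E_{n+1,d}\to E_{n,d}\to0.\tag{2}$$

The algebra $\mathcal A$ is of finite type. The $\mathcal A$-module $\mathcal M$ is generated by $\mathcal M_{0,0}=F_1$, and it is killed by $\mathcal J\subset\mathcal A_{0,0}$. By Lemma 4.1, $S$ is Noetherian, and $H^0(\mathcal M)$ and $H^1(\mathcal M)$ are finite $S$-modules. Pieces of $S$ with a negative index are understood to be zero.

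### Step 2. The maps $F(U)\to F_n(U)$ are surjective

Let $\delta:H^0(E_{n,d})\to H^1(\mathcal M_{n,d})$ be the boundary maps of (2). Their images form a bigraded $S$-submodule of $H^1(\mathcal M)$. Choose finitely many generators $\delta(z_i)$, with $z_i\in H^0(E_{n_i,d_i})$, and let $c\ge\max n_i$.

Let $z\in H^0(E_{l,d})$ with $l\ge c$. Write $\delta(z)=\sum a_i\delta(z_i)$ with $a_i\in S_{l-n_i,d-d_i}$. Then $z-\sum a_iz_i$ lifts to $H^0(E_{l+1,d})$. It has the same image as $z$ in $H^0(E_{l-c,d})$.

Repeat this with the lift, and continue. The images of the successive lifts in any fixed $H^0(E_{n,d})$ are eventually constant. They define an element of $L_d$ with the same image as $z$ in $H^0(E_{l-c,d})$. The constant $c$ does not depend on $d$.

Given an element of $F_n(U)$, lift it to $F_{n+c}(U)$, which is possible because $U$ is affine. By (1), the lift comes from $H^0(E_{n+c,d})$ for some $d$. By the preceding paragraph, the original element comes from $L_d$.

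### Step 3. The sheaf $F$ is coherent and $F/\mathcal J^nF=F_n$

Put $L_{n,d}=\ker(L_d\to H^0(E_{n,d}))$, so that $L_{0,d}=L_d$. Then $\bigoplus L_{n,d}/L_{n+1,d}$ is a bigraded $S$-submodule of $H^0(\mathcal M)$. Choose finitely many $y_j\in L_{m_j,e_j}$ whose classes generate it. Enlarge $c$ so that $c\ge\max m_j$.

Let $y\in L_{n,d}$. By induction on $k\ge n$ we find $a_{j,k}\in S_{k-m_j,d-e_j}$ such that
$$y-\sum_j\sum_{k=n}^{l-1}a_{j,k}y_j\in L_{l,d}\qquad\text{for all }l\ge n.\tag{3}$$

For fixed $e$, the $S_{k,e}=H^0(\mathcal J^k\mathcal B_e)$ form a decreasing sequence of submodules of the finite $R$-module $S_{0,e}$. Their intersection is zero. Indeed, by Krull's theorem a section in the intersection vanishes near $x$, and then it vanishes everywhere by (F1). Since $R$ is complete, Chevalley's lemma shows that $S_{k,e}$ tends to zero $\mathfrak m$-adically as $k\to\infty$.

Thus $a_j=\sum_ka_{j,k}$ converges in $S_{0,d-e_j}$. Submodules of a finite $R$-module are closed, so for $l\ge\max(n,c)$ the tail $\sum_{k\ge l}a_{j,k}$ lies in $S_{l-m_j,d-e_j}$. By (3),
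$$y-\sum_ja_jy_j\in\bigcap_lL_{l,d}=0.$$

Taking $n=0$ shows that the $y_j$ generate the $B$-module $F(U)$. So $F$ is coherent.

For $n\ge c$ we have $a_j\in S_{n-c,d-e_j}\subset J^{n-c}$. By (1) and the exactness of filtered colimits,
$$\ker\big(F(U)\to F_n(U)\big)\subset J^{n-c}F(U).$$
Apply this with $n+c$ in place of $n$, and use Step 2. We get
$$F(U)/J^nF(U)=F_{n+c}(U)/J^nF_{n+c}(U)=F_n(U).$$

### Step 4. Conclusion

Suppose that $F_n=F'/\mathcal J^nF'$ for a coherent sheaf $F'$. The maps $H^0(Q\otimes F')\to T(Q)$ give a natural morphism $F'\to F$. By Step 3 it is an isomorphism modulo every $\mathcal J^n$. The supports of its kernel and cokernel therefore miss $x$, so they are empty.

Hence $(F_n)\mapsto F$ is quasi-inverse to completion. This proves Theorem C. ∎

**Corollary 4.2.** *Let $R$ be a henselian Noetherian local G-ring. Let $\mathcal X\to\operatorname{Spec}R$ be an adequate moduli space of finite type with affine diagonal, and let $x$ be its closed point. Then restriction is an equivalence from finite étale covers of $\mathcal X$ to finite étale covers of $\mathcal G_x$.*

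*Proof.* Morphisms between two finite étale covers are the sections of a third one. By Lemma 3.1, a section over $\mathcal G_x$ extends to $\mathcal X$. The extension is unique because $\mathcal X$ is connected. This gives full faithfulness.

Suppose $R$ is complete. A finite étale cover of $\mathcal G_x$ extends uniquely to each nilpotent thickening. Completion respects tensor products, so by Theorem C the resulting system of algebras comes from a coherent $\mathcal O_{\mathcal X}$-algebra. This algebra is flat and unramified along $\mathcal G_x$, hence everywhere by (F1).

In general, first extend the cover to $\mathcal X_{\widehat R}$. The functor sending an $R$-algebra $R'$ to the set of isomorphism classes of finite étale covers of $\mathcal X_{R'}$ preserves filtered colimits. Artin approximation for henselian G-rings [SP, Tag 07QY] gives a cover of $\mathcal X$ with the same restriction to the closed fibre. ∎

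## 5. Components of the inertia

The next statement says that the inertia is *unpunctured*. This notion, and the idea of testing it on automorphisms of finite order, come from [AHH], where local quotient presentations are available. Here we create a quotient presentation by a modification, in the manner of the saturated blow-ups of [ER].

**Proposition 5.1.** *Let $R$ be a Noetherian local ring. Let $\mathcal X\to\operatorname{Spec}R$ be an adequate moduli space of finite type with affine diagonal, and let $x$ be its closed point. Every nonempty clopen subset $C\subset|I_{\mathcal X}|$ meets the fibre over $x$.*

*Proof.* Choose a point $y$ in the image of $C$. We may assume $y\ne x$. Since $y$ specializes to $x$, there are a complete discrete valuation ring $V$ and a map $\xi:\operatorname{Spec}V\to\mathcal X$ sending the generic point to $y$ and the closed point to $x$. Write $K$, $v$ and $\varpi$ for the fraction field, the valuation and a uniformizer.

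By (G2), after a finite extension of $K$ there is an element $g\in\operatorname{Aut}(\xi_K)$ of finite order lying in $C$. Put $H=\langle g\rangle$. We will show that $g$ specializes in $I_{\mathcal X}$ to a point over $x$.

*Step 1: a model of $BH_K$.* Regard $\xi$ as a section of $\mathcal X_V\to\operatorname{Spec}V$. It is an affine morphism. Put $\mathcal D=\xi_*\mathcal O_V$, a $\varpi$-torsion-free algebra.

The morphism $BH_K\to\mathcal X_K$ is representable. It is the quotient of the affine morphism $\xi_K$ by a free action of $H$. So it is affine of finite type, with algebra $\mathcal D[1/\varpi]^H$.

Let $\mathcal J$ be the ideal of $\mathcal G_x$. The image of $\mathcal J$ in $\mathcal D$ lies in $\varpi\mathcal D$. We can therefore choose a finite type subalgebra
$$\mathcal C\subset\mathcal D\cap\mathcal D[1/\varpi]^H$$
that contains the image of $\varpi^{-1}\mathcal J$ and satisfies $\mathcal C[1/\varpi]=\mathcal D[1/\varpi]^H$.

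The stack $\mathcal T=\operatorname{Spec}_{\mathcal X_V}\mathcal C$ is flat, of finite type and adequately affine over $V$, with affine diagonal. Its generic fibre is $BH_K$, and its special fibre maps to $x$. It has a section given by $\xi$, so $H^0(\mathcal O_{\mathcal T})=V$.

*Step 2: a model that is a quotient stack.* Choose an affine presentation $q:U\to\mathcal T$. Choose a coherent subsheaf $\mathcal F\subset q_*\mathcal O_U$ that contains $1$ and generates the algebra. On $BH_K$ it is locally free, of some rank $r$. Thus the Fitting ideal $\mathfrak a=\operatorname{Fit}_r(\mathcal F)$ contains a power of $\varpi$.

Write $H^0(\mathfrak a^n)=\varpi^{b_n}V$. By (F3), $\bigoplus_n H^0(\mathfrak a^n)$ is a finitely generated algebra. Hence $b_n/n$ attains its minimum at some $n\ge1$. For this $n$ put
$$\mathcal T'=\operatorname{Spec}_{\mathcal T}\Big(\bigcup_{l\ge0}\varpi^{-lb_n}\mathfrak a^{ln}\Big),$$
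where the union is increasing and is taken inside $\mathcal O_{\mathcal T}[1/\varpi]$.

This stack is flat and of finite type over $V$, with generic fibre $BH_K$. Minimality gives $b_{ln}=lb_n$, so $H^0(\mathcal O_{\mathcal T'})=V$. In particular its special fibre is nonempty.

The ideal $\mathfrak a\mathcal O_{\mathcal T'}$ is invertible, since its $n$-th power is $(\varpi^{b_n})$. Let $\mathcal E$ be the pullback of $\mathcal F$ modulo $\varpi$-power torsion. As in [RG, §5.4], $\mathcal E$ is locally free of rank $r$. Indeed, the Fitting ideal is locally generated by one minor of a presentation matrix. Cramer's rule then shows that $\mathcal E$ is locally generated by $r$ sections. There are no relations among them, because there are none on the generic fibre.

Put $U'=U\times_{\mathcal T}\mathcal T'$. This is a $V$-flat scheme surjecting onto $\mathcal T'$, and it is closed in $\operatorname{Spec}\operatorname{Sym}\mathcal E$. So the stabilizer group schemes of $\mathcal T'$ act faithfully on $\mathcal E$. The frame bundle of $\mathcal E$ is therefore an algebraic space, and it is affine by (F2). Thus
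$$\mathcal T'=[Y/\mathrm{GL}_r],\qquad Y=\operatorname{Spec}A.$$

The scheme $Y$ is faithfully flat and of finite type over $V$. After a finite extension of $K$, it has a $V$-point. After a further finite extension, the induced $K$-point of $BH_K$ is the base point.

*Step 3: a fixed point.* Let $E$ be the fibre of $\mathcal E$ at the base point. It is a representation of $H$ over $K$. Each basis $e$ of $E$ gives a point $y_e\in Y(K)$. We have $y_{ge}=y_e$, and $y_{e\gamma}=y_e\gamma$ for $\gamma\in\mathrm{GL}_r(K)$.

Choose a finite $V$-submodule $M\subset A$ that is a $\mathrm{GL}_r$-subcomodule, contains $1$, and generates $A$. It is free. It has a basis $f_1,\dots,f_t$ of weight vectors for the diagonal torus, with weights $\chi_1,\dots,\chi_t\in\mathbb Z^r$.

For $\rho\in\mathbb R^r$, let $[e,\rho]$ be the norm for which $e$ is orthogonal and $\|e_i\|=|\varpi|^{-\rho_i}$. Define
$$\psi([e,\rho])=\min_j\big(v(f_j(y_e))+\langle\chi_j,\rho\rangle\big).$$

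This depends only on the norm. To see this, pass to a valued extension $K'$ with value group $\mathbb R$ and valuation ring $V'$. Rescale $e$ to an orthonormal basis $e'$. The displayed number is then $\min_{f\in M}v(f(y_{e'}))$. Any two orthonormal bases differ by an element of $\mathrm{GL}_r(V')$, which preserves $M\otimes V'$.

The function $\psi$ is $H$-invariant. On each apartment it is concave and Lipschitz, with a constant independent of the apartment. So $\{\psi\ge0\}$ is closed, convex and $H$-stable. It is nonempty, because some $y_e$ lies in $Y(V)$. By (G3) it contains an $H$-fixed norm $[e,\rho]$.

Let $(g_{ij})$ be the matrix of $g$ in the basis $e$. Then
$$v(f_j(y_e))+\langle\chi_j,\rho\rangle\ge0,\qquad v(g_{ij})+\rho_j-\rho_i\ge0$$
for all indices. These are finitely many linear inequalities in $\rho$ with integer coefficients. Since they have a real solution, they have a rational one.

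After a finite extension of $K$ and a rescaling of $e$, we may assume that $\rho=0$ is a solution. Then $y_e\in Y(V)$. The matrix $(g_{ij})$ is integral and of finite order, so it lies in $\mathrm{GL}_r(V)$. It fixes $y_e$.

Thus $g$ extends to an automorphism of a $V$-point of $\mathcal T'$. Its image is a $V$-point of $I_{\mathcal X}$ with generic point in $C$ and closed point over $x$. Since $C$ is closed, the proposition follows. ∎

## 6. Proof of Theorem B

Each $\mathcal O^{sh}_{X,s}$ is a Noetherian G-ring [SP, Tag 07QR]. By Corollary 4.2, finite étale covers of $\mathcal X_{(s)}$ correspond to finite étale covers of its closed gerbe. These correspond to finite $\pi_0(G_s)$-sets. This proves (4).

Let $N\subset I_{\mathcal X}$ be a clopen subgroup. Then $N_s$ is an open subgroup of $G_s$. It is normal, because any substack of the inertia is stable under conjugation. Put $\Gamma=G_s/N_s$. By (4), there is a morphism $\mathcal X_{(s)}\to B\Gamma$ inducing the quotient map $G_s\to\Gamma$.

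Its kernel $N'$ is clopen, and $N'_s=N_s$. Over $\mathcal X_{(s)}$, the symmetric difference of $N$ and $N'$ is clopen and misses the fibre over the closed point. By Proposition 5.1 it is empty.

The morphism to $B\Gamma$ spreads out to an affine étale neighbourhood of $s$. The symmetric difference there is quasi-compact and becomes empty in the limit. So it is empty on a smaller neighbourhood. Hence $N$ is effective. Proposition 3.3 and Lemma 3.2 now give (1), and Corollary 3.4 gives $\ker\Phi=N^{\min}$.

Near $s$ we have $\mathcal X/\!\!/N=[\operatorname{Spec}B/\Gamma]$. Its stabilizer over $s$ is a subgroup of $\Gamma$ containing the image of $G_s$, so it equals $\Gamma$. This completes (2).

For (3), note that the $\pi_0(G_s)$-torsor given by (4) spreads out to an étale neighbourhood of $s$. There its kernel is a clopen subgroup with fibre $G_s^\circ$. So if $N^{\min}$ commutes with étale base change, then $N_s^{\min}=G_s^\circ$.

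Conversely, suppose that $N_s^{\min}=G_s^\circ$ for all $s$, and let $X'\to X$ be étale. The smallest clopen subgroup over $X'$ is contained in the pullback of $N^{\min}$. Being open, it contains every $G_s^\circ$. By Proposition 5.1 the two subgroups agree over every strict localization, so they are equal. ∎

## 7. Proof of Theorem D

### (1) The diagonal of the target must be separated

Let $\mathcal X=[\mathbb A^2/\mathbb G_m]$ with weights $(2,-2)$. This is Rydh's example of failure of base change in [La, §4.3]. Its good moduli space is $X=\operatorname{Spec}k[t]$, where $t$ is the product of the coordinates. Over $t\ne0$ the stack is $\mathbb G_m\times B\mu_2$. The element $-1\in\mathbb G_m$ defines a section of $I_{\mathcal X}\to\mathcal X$.

For $a\in k^\times$, let $H_a$ be the line $X$ with the point $a$ doubled. It is an étale group scheme over $X$, and a quotient of $\mu_{2,X}$. The stack $BH_a$ is quasi-separated and Deligne–Mumford, and it equals $X$ away from $a$. The map $\mu_2\to H_a$ over $t\ne0$ and the moduli map over $t\ne a$ glue to a morphism $f_a:\mathcal X\to BH_a$. It does not kill $-1$ over $a$.

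Let $\Phi$ be any morphism from $\mathcal X$ to a Deligne–Mumford stack. Its kernel is open, so it contains the connected stabilizer $\mathbb G_m$ of the origin. Hence $\Phi$ kills $-1$ on a nonempty open substack, and therefore over some $a\ne0$. For that $a$, the map $f_a$ does not factor through $\Phi$. ∎

### (2) A finiteness hypothesis is needed

Base change the preceding stack to
$$S=\operatorname{Spec}k[t,e_1,e_2,\dots]\big/\big(e_i^2-e_i,\ e_ie_j\ (i\ne j),\ (t-1)e_i\big).$$
This scheme consists of a closed copy of $X$ and isolated points $s_i=\{e_i=1\}$. The fibre of $\mathcal X_S$ over $s_i$ is a clopen copy of $B\mu_2$.

Let $N$ be a clopen subgroup of the inertia. The locus where $-1\notin N$ is clopen and misses the origin, so it misses the connected substack over $X$. It is quasi-compact, so it lies over finitely many of the $s_i$.

For every $i$, however, there is a morphism $\mathcal X_S\to B\mu_2$ that is the identity over $s_i$ and trivial elsewhere. So there is no smallest effective subgroup. Apply Corollary 3.4. ∎

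### (3) There is no finite-inertia or tame reduction

In characteristic $p$ the group $G=\mathrm{SL}_2$ is not linearly reductive. So some simple $G$-module $M$ has $H^1(G,M)\ne0$. Since $H^1(G,k)=\operatorname{Hom}(G,\mathbb G_a)=0$, the module $M$ is nontrivial, and $M^G=0$.

Put $D=\operatorname{Spec}(k\oplus M)$ with $M^2=0$, and let $\mathcal X=[D/G]$. The unit group of $k\oplus M$ splits as $\mathbb G_m\times(1+M)$. So $\operatorname{Pic}(\mathcal X)$ contains $H^1(G,M)$, an infinite group killed by $p$. Each of these line bundles is pulled back along a morphism $\mathcal X\to B\mu_p$.

It therefore suffices to show the following. If $\Phi:\mathcal X\to\mathcal Y$ and $\mathcal Y$ has finite inertia, then $\Phi^*\operatorname{Pic}(\mathcal Y)$ is finite.

Replacing $\mathcal Y$ by $\mathcal Y\times_{\mathbb Z}k$, we may assume that $\Phi$ is a $k$-morphism. Let $y\in\mathcal Y(k)$ be the image of the point of $D$, and let $Q=\operatorname{Aut}(y)$. Since $Q$ is finite and $G$ is connected, $G(k)\to Q(k)$ is trivial.

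Deformations of $y$ over $D$ are classified by $T_y\mathcal Y\otimes M$. The class of $\Phi|_D$ is invariant under $G(k)$, which acts trivially on $T_y\mathcal Y$. As $M^G=0$, this class vanishes, and $\Phi|_D$ is constant. Since $D$ covers $\mathcal X$, the map $\Phi$ factors through $BQ$. Finally, $\operatorname{Pic}(BQ)=\operatorname{Hom}(Q,\mathbb G_m)$ is finite. ∎

In particular, [La, Corollary 4.5] does not extend from good to adequate moduli spaces.

### (4) A non-stabilizing chain on a smooth proper surface

We use a diagonal action on a product of Artin–Schreier curves, of the kind studied in [IS]. Put $m=p+1$. Let $C$ be the smooth projective model of
$$s^p-s=r^m.$$
Let $G=\langle\sigma\rangle\cong\mathbb Z/p$ act by $\sigma(s)=s+1$ and $\sigma(r)=r$. The action is free away from the unique point $\infty$ at infinity. There $s$ and $r$ have poles of orders $m$ and $p$.

Put $\mathcal X=[(C\times C)/G]$. Its coarse space $X$ is an adequate moduli space, and $\mathcal X\to X$ is an isomorphism away from one point $o$. Over $\mathcal O^h_{X,o}$ the stack is $\mathcal X^h=[\operatorname{Spec}A/G]$, where $A$ is the henselian local ring at $(\infty,\infty)$. The group $\operatorname{Pic}(\mathcal X^h)=H^1(G,A^\times)$ is killed by $p$.

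*Claim: this group is infinite.*

In $\mathcal O^h_{C,\infty}$ choose a uniformizer $x$ with $x^{-m}=s$. Then $rx^m=cx+\cdots$ with $c\ne0$. For $a\in k$ put
$$z_a=x(1+arx^m)^{-1/m}=x-acx^2+\cdots.$$
Then $z_a^{-m}=s+ar$, so $\sigma(z_a)^{-m}=z_a^{-m}+1$. Since $\sigma$ has order $p$, it acts trivially on the tangent line. Hence $\sigma(z_a)=\theta(z_a)$, where
$$\theta(z)=z(1+z^m)^{-1/m}=z-z^{m+1}+O(z^{2m+1}).$$

Regard $x=z_0$ and $z_a$ as functions on the first factor, and let $y$ be the copy of $x$ on the second. Put
$$u_a=\frac{\sigma(y-z_a)}{y-z_a}=\frac{\theta(y)-\theta(z_a)}{y-z_a}=1-\sum_{i=0}^my^iz_a^{m-i}+(\text{terms of order}\ge2m).$$
This is a unit of $A$, since divisibility can be tested in the completion. It has norm one, so it defines a class in $H^1(G,A^\times)$.

The group $G$ acts trivially on $A/(x^{m+1},y^{m+1})$. So every coboundary equals $1$ in this quotient. The monomial $x^2y^{m-1}$ is nonzero there, and its coefficient in $u_a$ is $ac$. Thus the classes of the $u_a$ are pairwise distinct. This proves the claim.

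Choose $\mathbb F_p$-linearly independent classes $L_1,L_2,\dots\in\operatorname{Pic}(\mathcal X^h)$, together with trivializations of the $L_i^p$. Choose affine étale neighbourhoods $\cdots\to X_2\to X_1\to X$ of $o$, each with a single point over $o$, such that the first $n$ of these data are defined on $\mathcal X_{X_n}$, compatibly in $n$.

They define a $\mu_p^n$-torsor $P_n\to\mathcal X_{X_n}$ with
$$B_n:=H^0(\mathcal O_{P_n})=\bigoplus_{\lambda\in\mathbb F_p^n}H^0(\mathcal X_{X_n},L^\lambda),\qquad L^\lambda=\bigotimes_iL_i^{\lambda_i}.$$
By (F2), $\mathcal X_{X_n}\to[\operatorname{Spec}B_n/\mu_p^n]$ is an adequate moduli space morphism. It is an isomorphism away from $o$, where $P_n$ is a scheme.

The complement of the diagonal in $X_n\times_XX_n$ is clopen and lies over $X\setminus\{o\}$. So by étale descent, $[\operatorname{Spec}B_n/\mu_p^n]$ glues with $X\setminus\{o\}$ to a tame stack $\mathcal Y_n$ over $X$. We obtain adequate moduli space morphisms $\mathcal X\to\mathcal Y_n$. Forgetting $L_{n+1}$ gives compatible maps $\mathcal Y_{n+1}\to\mathcal Y_n$.

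For $\lambda\ne0$, every section of $L^\lambda$ vanishes at the stacky point. Otherwise it would trivialize $L^\lambda$ on $\mathcal X^h$. Hence the point of $\operatorname{Spec}B_n$ over $o$ is fixed by $\mu_p^n$. The stabilizer of $\mathcal Y_n$ over $o$ is therefore $\mu_p^n$, and no map in the chain is an isomorphism.

The limit has a point with automorphism group $\prod_{n\ge1}\mu_p$. This group is not locally of finite type, so the limit is not algebraic. ∎
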